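\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{\mathrm{ess\,sup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[3]

\title{Global Self-Regulation in a Spatial Ecological Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Bolker--Pacala model, an infinite population of points in $\R^d$ reproduces by dispersal and dies under pairwise competition. Kondratiev and Kozitsky proved that a stability condition on the two kernels keeps its states sub-Poissonian. Their bounds grow exponentially in time whenever births outweigh the intrinsic mortality. Under the same condition, and for every mortality rate including zero, we prove that the correlation functions satisfy $k_t^{(n)}\le C^n$ for all $n$ and all $t\ge0$. After a finite time, $C$ can be taken independent of the initial state. We also prove a converse. If the dispersal kernel has a regular tail, the stability condition is necessary for a Poisson state to stay sub-Poissonian on any time interval, and it is equivalent to an explicit alternative for the kernels.
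\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Posing}

Competition is put into population models in order to stop their growth. Whether it does so in an infinite system of individuals is a question about all the moments of that system, since they do not satisfy closed equations. We consider this question for the model of Bolker and Pacala \cite{BP}. A population is a locally finite set $\gamma\subset\R^d$, and its dynamics has the generator
\begin{align}\label{gen}
(LF)(\gamma)={}&\sum_{x\in\gamma}\bigl[m+E^-(x,\gamma\setminus x)\bigr]\bigl[F(\gamma\setminus x)-F(\gamma)\bigr]\\
&+\int_{\R^d}E^+(y,\gamma)\bigl[F(\gamma\cup y)-F(\gamma)\bigr]dy,\nonumber
\end{align}
where $E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y)$. Here $m\ge0$ is the intrinsic mortality, $a^+$ is the dispersal kernel and $a^-$ is the competition kernel. Each particle has offspring at rate $\beta=\int a^+$.

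A state, that is, a probability measure on populations, is called \emph{sub-Poissonian} if its correlation functions obey $k^{(n)}\le C^n$ for some $C$. Without competition this property is lost and clusters form \cite{FKK}. Kondratiev and Kozitsky \cite{KK} showed that it is preserved if the kernels satisfy a stability condition, recalled below as Assumption \ref{ass}. For $m\le\beta$ their estimate reads
\begin{equation}\label{old}
k_t^{(n)}\le C_\delta^n\exp\bigl(n(\beta-\delta)t\bigr),\qquad \delta<m.
\end{equation}
It excludes clustering at each fixed time, which is called \emph{local} self-regulation in \cite{KK1}. However, it allows the population to grow as fast as it would with no competition. The problem of \emph{global} self-regulation is to remove the dependence on $t$ from \eqref{old}.

\subsection{Presenting the result}

We prove the following.
\begin{itemize}
\item[(i)] Under Assumption \ref{ass} alone, for every $m\ge0$ and every sub-Poissonian initial state,
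\[
k_t^{(n)}\le\max\{C_*,\,C_1e^{-ct}\}^n,\qquad n\ge1,\quad t\ge0,
\]
where $C_*$ and $c>0$ depend only on the model (Theorem \ref{main}).
\item[(ii)] Suppose that $a^-$ neither dominates a positive multiple of $a^+$ nor is bounded away from zero near the origin. Then no sub-Poissonian evolution starts from a Poisson state (Theorem \ref{conv}).
\item[(iii)] If $a^+$ has a regular tail, then Assumption \ref{ass}, local self-regulation and global self-regulation are equivalent (Corollary \ref{equiv}).
\end{itemize}
The earlier results and the idea of the proof are discussed in Subsection \ref{comments}.

\section{The Basic Notions}

\subsection{Configurations and correlation functions}

Let $\Gamma$ and $\Gamma_0$ be the sets of locally finite and of finite subsets of $\R^d$. The Lebesgue--Poisson measure $\lambda$ on $\Gamma_0$ equals $dx_1\cdots dx_n/n!$ on $n$-point sets. It satisfies
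\begin{equation}\label{mecke}
\int\sum_{x\in\eta}H(x,\eta\setminus x)\,\lambda(d\eta)=\iint H(x,\eta)\,dx\,\lambda(d\eta).
\end{equation}
Statements about all $\eta\in\Gamma_0$ are meant $\lambda$-almost everywhere. The correlation function $k$ of a state $\mu$ is defined by $\int\sum_{\xi\Subset\gamma}G(\xi)\mu(d\gamma)=\int Gk\,d\lambda$, where $G\ge0$ and the sum runs over finite subsets. Its restriction to $n$-point sets is $k^{(n)}$. The Poisson state $\pi_\varkappa$ has $k(\eta)=\varkappa^{|\eta|}$. By $\mathcal K_\alpha$ we denote the Banach space with norm $\esssup_\eta|k(\eta)|e^{-\alpha|\eta|}$.

Let $\mu$ be sub-Poissonian, $k(\eta)\le C^{|\eta|}$. For a bounded integrable $\phi\ge-1$ put
\begin{equation}\label{kphi}
k^\phi(\xi)=\int k(\xi\cup\zeta)\prod_{z\in\zeta}\phi(z)\,\lambda(d\zeta),\qquad\text{so that}\quad |k^\phi(\xi)|\le C^{|\xi|}e^{C\|\phi\|_{L^1}}.
\end{equation}
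Expanding the product, one gets
\begin{equation}\label{palm}
\int\sum_{\xi\Subset\gamma}G(\xi)\prod_{z\in\gamma\setminus\xi}(1+\phi(z))\,\mu(d\gamma)=\int Gk^\phi\,d\lambda .
\end{equation}
In particular, $0\le k^{-\phi}\le k$ if $0\le\phi\le1$. For almost every $\xi$, the value $k^\phi(\xi)$ is continuous in $\phi\in L^1$. By separability, the exceptional null sets in these inequalities can therefore be chosen independent of $\phi$.

\subsection{Kernels}

For $f:\R^d\to[0,\infty)$ we write $\langle f\rangle=\int f$, $\|f\|=\esssup f$ and $f(x,\zeta)=\sum_{z\in\zeta}f(x-z)$. If $0<\langle f\rangle<\infty$, then
\begin{equation}\label{green}
\mathsf G_f=\sum_{j\ge0}(2\langle f\rangle)^{-j}f^{*j}
\end{equation}
is a measure of mass $2$. It dominates the unit mass at the origin, and $f*\mathsf G_f\le2\langle f\rangle\mathsf G_f$. Weights of this type go back to Liggett and Spitzer \cite{LS}.

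\section{The Model and the Results}

\subsection{The model}

Throughout, $m\ge0$ and
\begin{equation}\label{AA}
a^\pm\in L^1(\R^d)\cap L^\infty(\R^d),\qquad a^\pm(x)=a^\pm(-x)\ge0,\qquad\beta:=\langle a^+\rangle>0 .
\end{equation}
The last condition only excludes the pure death model, for which $k_t\le k_0$ by \cite[Theorem 3.4]{KK}. Put
\[
E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x),\qquad h(x,\omega)=m+E^-(x,\omega\setminus x).
\]
We shall also use the bounded integrable kernel $\hat a=\mathsf G_{a^+}*a^-$, for which
\begin{equation}\label{hata}
a^-\le\hat a,\qquad a^+*\hat a\le2\beta\hat a .
\end{equation}
The correlation functions of the model \eqref{gen} solve $\frac{d}{dt}k_t=L^\Delta k_t$, where
\begin{align}\label{hier}
(L^\Delta k)(\eta)={}&-\bigl(m|\eta|+E^-(\eta)\bigr)k(\eta)-\int E^-(y,\eta)k(\eta\cup y)\,dy\\
&+\sum_{x\in\eta}E^+(x,\eta\setminus x)k(\eta\setminus x)+\sum_{x\in\eta}\int a^+(x-y)k(\eta\setminus x\cup y)\,dy.\nonumber
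\end{align}
This operator is bounded from $\mathcal K_\alpha$ to $\mathcal K_{\alpha'}$ for $\alpha'>\alpha$. Hence a bounded weak solution in $\mathcal K_\alpha$ is a continuously differentiable solution in a larger space of the scale.

\begin{definition}
A \emph{sub-Poissonian evolution} on $[0,T]$ is a continuously differentiable solution of $\frac{d}{dt}k_t=L^\Delta k_t$ in some $\mathcal K_\alpha$ such that each $k_t$ is the correlation function of a state.
\end{definition}

The following is the hypothesis of \cite{KK}.

\begin{assumption}\label{ass}
For some $\vartheta>0$ and $b\ge0$, one has $b|\eta|+E^-(\eta)\ge\vartheta E^+(\eta)$ on $\Gamma_0$.
\end{assumption}

\begin{proposition}[{\cite[Theorem 3.3 and Subsection 4.3]{KK}}]\label{KKthm}
Let Assumption \ref{ass} hold and let $k_0$ be the correlation function of a sub-Poissonian state. Then on every $[0,T]$ there is exactly one solution of $\frac{d}{dt}k_t=L^\Delta k_t$ that starts from $k_0$ and lies in some $\mathcal K_\alpha$. It is a sub-Poissonian evolution.
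\end{proposition}

\subsection{The results}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. There exist $C_*,c>0$, depending only on $a^\pm$ and $m$, with the following property. For every $C_0$ there is $C_1$ such that the evolution from any state with $k_0(\eta)\le C_0^{|\eta|}$ satisfies
\begin{equation}\label{bound}
k_t(\eta)\le\max\{C_*,\,C_1e^{-ct}\}^{|\eta|},\qquad\eta\in\Gamma_0,\quad t\ge0.
\end{equation}
\end{theorem}

Thus the whole trajectory stays in one space $\mathcal K_\alpha$, and all trajectories enter one fixed ball in finite time. In particular, the density is bounded uniformly in time, and every stationary sub-Poissonian state obeys $k^{(n)}\le C_*^n$.

The converse involves two conditions on the kernels:
\begin{itemize}
\item[(D)] $a^-\ge\vartheta_0a^+$ almost everywhere, for some $\vartheta_0>0$;
\item[(P)] $a^-\ge c_0$ almost everywhere on $\{|x|\le r_0\}$, for some $c_0,r_0>0$.
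\end{itemize}

\begin{theorem}\label{conv}
Suppose that neither {\rm (D)} nor {\rm (P)} holds. Then, for any $m\ge0$, $\varkappa>0$ and $T>0$, there is no sub-Poissonian evolution on $[0,T]$ that starts from $\pi_\varkappa$.
\end{theorem}

We say that $a^+$ has a \emph{regular tail} if $\sum_{j\in\mathbb Z^d}\esssup_{j+[0,1)^d}a^+<\infty$. This holds whenever $a^+$ has an integrable radially decreasing majorant.

\begin{corollary}\label{equiv}
If $a^+$ has a regular tail, then for each $m\ge0$ the following are equivalent:
\begin{itemize}
\item[(a)] {\rm (D)} or {\rm (P)} holds;
\item[(b)] Assumption \ref{ass} holds;
\item[(c)] every sub-Poissonian state has a global sub-Poissonian evolution that obeys \eqref{bound};
\item[(d)] some $\pi_\varkappa$, $\varkappa>0$, has a sub-Poissonian evolution on some $[0,T]$, $T>0$.
\end{itemize}
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is in Proposition \ref{dich} below. Next, (b)$\Rightarrow$(c) is Proposition \ref{KKthm} together with Theorem \ref{main}, and (c)$\Rightarrow$(d) is trivial. Finally, (d)$\Rightarrow$(a) is Theorem \ref{conv}.
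\end{proof}

\subsection{Comments and comparison}\label{comments}

\subsubsection{On the basic assumption}

After \cite{KK}, the main progress for this model was to verify Assumption \ref{ass} for continuous kernels of arbitrary range \cite{KK1,KK2}. The proof in \cite{KK2} uses (P) and the finiteness of an upper Riemann sum of $a^+$, although the statement mentions only continuity, boundedness and integrability. By Theorem \ref{conv}, (P) cannot simply be left out: the conclusion fails for continuous kernels with $a^-(0)=0<a^+(0)$.

\subsubsection{Comparison}

A bound $k_t^{(n)}\le C^n$ for all times was obtained in \cite{FKK} under (D) and for large $m$. In \cite{KK,KK1} it was obtained for $m>\beta$, and for $m=\beta$ under (D); see also \cite{Koz}. In all these cases the mortality alone keeps the density bounded. For $m<\beta$, the best estimate we know of is \eqref{old}.

When births are replaced by immigration, uniform bounds are known for the density \cite{FK} and for the moments of particle numbers \cite{KK2}. They are also known for lattice systems with on-site competition \cite{AS}. Theorem \ref{main} is pointwise, has the Poissonian dependence on $n$, and covers kernels $a^-$ that vanish near the origin.

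\subsubsection{On the results}

The form of \eqref{bound} cannot be improved in general, since for $m=0$ and $a^-=\vartheta a^+$ the Poisson state with $k^{(n)}=\vartheta^{-n}$ is stationary \cite{KK}. Two questions are not settled here. We do not decide whether Assumption \ref{ass} is necessary when (P) holds and $a^+$ has no regular tail. Nor do we prove survival; for results of that kind in related models see \cite{Eth,MP}.

\subsubsection{On the proof}

The estimate \eqref{old} comes from discarding the negative integral in \eqref{hier}. We retain its effect by tracing the ancestors of the points of $\eta$ and letting the rest of the population evolve around them. This is in the spirit of the many-to-few formulas for branching processes \cite{HR}. We stop tracing a line as soon as it is born from a sparse neighbourhood. The remaining births are costly, because they require a dense environment or a crowd of competing ancestors. The lines also cannot live long, even if $m=0$, because their own descendants compete with them.

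\subsection{Kernels satisfying the basic assumption}

\begin{lemma}\label{twin}
Suppose that neither {\rm (D)} nor {\rm (P)} holds, and let $\varepsilon>0$. There is $\rho>0$ such that, for every $N$, the following configurations have positive $\lambda$-measure: $\eta=X\cup Y$ with $|X|=|Y|=N$,
\[
a^+(x-y)\ge\rho\quad(x\in X,\ y\in Y),\qquad a^-(z-z')\le\varepsilon\rho\quad(z,z'\in\eta,\ z\ne z').
\]
\end{lemma}

\begin{proof}
Since (D) fails, the set $\{a^-<\varepsilon a^+/2\}$ has positive measure. So does its intersection with $\{\rho\le a^+<2\rho\}$ for some $\rho>0$. This settles $N=1$.

Let $\mathcal B\subset(\R^d)^j$ be a set of admissible tuples of finite positive measure, where the two groups may have different sizes. Translations are continuous in $L^1$. Hence, for all small $e\in\R^d$, the tuples in $\mathcal B$ that stay in $\mathcal B$ after a chosen point $z$ is replaced by $z+e$ have positive measure. Since (P) fails, a set of such $e$ of positive measure satisfies $a^-(e)\le\varepsilon\rho$. Adding $z+e$ to the group of $z$ gives admissible $(j+1)$-tuples, and these have positive measure by Fubini's theorem. Repeat this step until both groups have $N$ points.
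\end{proof}

\begin{proposition}\label{dich}
Assumption \ref{ass} implies {\rm (D)} or {\rm (P)}. The converse holds if $a^+$ has a regular tail.
\end{proposition}

\begin{proof}
The configurations of Lemma \ref{twin} have $E^+(\eta)\ge2N^2\rho$ and $E^-(\eta)\le4N^2\varepsilon\rho$. They violate Assumption \ref{ass} if $\varepsilon<\vartheta/2$ and $N$ is large.

Conversely, (D) gives Assumption \ref{ass} with $b=0$. Under (P) we use the superstability argument of \cite{Ru}; cf.\ \cite{KK2}. Partition $\R^d$ into equal cubes $\Delta$ of diameter at most $r_0$, and put $n_\Delta=|\eta\cap\Delta|$. The regular tail and the inequality $2n_\Delta n_{\Delta'}\le n_\Delta^2+n_{\Delta'}^2$ give, for some constant $K$,
\[
E^+(\eta)\le K\sum_\Delta n_\Delta^2\le K\bigl(E^-(\eta)/c_0+|\eta|\bigr).\qedhere
\]
\end{proof}

\section{Bounds for the Correlation Functions}

We prove Theorem \ref{main} with the help of Lemma \ref{env}, whose proof occupies Section \ref{S5}. Theorem \ref{conv} is proved independently in Subsection \ref{SSconv}. Outside that subsection, Assumption \ref{ass} is in force. We fix one of (D), (P) that holds. After changing the kernels on a null set, we may assume that it holds everywhere, as do the bounds $a^\pm\le\|a^\pm\|$.

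\subsection{Genealogies}

Let $k_0(\eta)\le C_0^{|\eta|}$ with $C_0\ge1$. Keep only the initial particles in a bounded set $\Lambda$, and let them evolve in $\R^d$ according to \eqref{gen}. This is a pure jump Markov process dominated by a Yule process, so it does not explode and its size has all moments; cf.\ \cite{FM}. Let $\varrho_t$ be the density of its law with respect to $\lambda$, and let $k_t^\Lambda$ be its correlation function.

Fix $t>0$, a configuration $\eta$ with $|\eta|=n$, and parameters $M,R>0$. A \emph{genealogy} $\mathsf f=(\xi_s)_{0\le s\le t}$ is a path in $\Gamma_0$ with $\xi_t=\eta$. Read backwards in time, it makes finitely many moves of two kinds.
\begin{itemize}
\item A \emph{jump} replaces a point $x\in\xi$, the child, by a point $y$, the parent. Its intensity is $a^+(x-y)\,dy\,ds$. The jump is \emph{near} if $|x-y|\le R$.
\item A \emph{stop} removes a point $x\in\xi$. Its intensity is $\bigl(M+E^+(x,\xi\setminus x)\bigr)ds$.
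\end{itemize}
Let $\nu_\eta$ be the measure on genealogies given by the product of the intensities of the moves. We call $\xi_s$ the \emph{spine}; its size is nondecreasing in $s$. If there are $J$ jumps, the spine consists of $S=n+J$ \emph{segments} $\sigma$, each being a point $x_\sigma$ present during an interval $[s_\sigma,s'_\sigma]$. Put
\[
\cL=\int_0^t|\xi_s|\,ds,\qquad\cE=\int_0^tE^-(\xi_s)\,ds .
\]

Given $\mathsf f$, the \emph{environment} $\gamma_s$ is the following Markov process, run forwards in time. Write $\omega_s=\xi_s\cup\gamma_s$. Particles are born into $\gamma$ with intensity $E^+(y,\omega)dy$, and each $z\in\gamma$ dies at rate $h(z,\omega)$. At the time of a jump, the parent leaves the spine and joins $\gamma$. Expectation for this process started from $\gamma_0$ is denoted by $\EE^{\mathsf f}_{\gamma_0}$. Put
\[
\cH_\xi=\int_0^t\sum_{x\in\xi_s}h(x,\omega_s)\,ds\ \ge\ \cE .
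\]
Let $\mathcal D$ be the event that, at every near jump, more than $M/\|a^+\|$ points of $\gamma$, the parent included, lie within distance $R$ of the child.

\begin{lemma}\label{rep}
We have
\[
k^\Lambda_t(\eta)\le\int\nu_\eta(d\mathsf f)\int\lambda(d\gamma_0)\,\varrho_0(\xi_0\cup\gamma_0)\,\EE^{\mathsf f}_{\gamma_0}\bigl[e^{-\cH_\xi}\one_{\mathcal D}\bigr].
\]
\end{lemma}

\begin{proof}
Let $Q^\xi_s$ be the semigroup of the environment of a constant spine $\xi$, killed at rate $\sum_{x\in\xi}h(x,\omega)$. For $F\ge0$ put $\Phi_s(\xi,F)=\int\varrho_s(\xi\cup\gamma)F(\gamma)\lambda(d\gamma)$, so that $k_t^\Lambda(\eta)=\Phi_t(\eta,1)$.

The density $\varrho_t$ is a sum over finite histories. A history contributes its initial density, the product of its transition rates, and the exponential of minus its integrated total rate. In a history ending at $\xi\cup\gamma$, either all points of $\xi$ are present from the start, or there is a last time $s$ at which one of them is born. Therefore
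\[
\Phi_t(\xi,F)=\Phi_0(\xi,Q_t^\xi F)+\sum_{x\in\xi}\int_0^t\Phi_s\bigl(\xi\setminus x,\ E^+(x,(\xi\setminus x)\cup\cdot\,)\,Q^\xi_{t-s}F\bigr)ds .
\]
Let $\chi(x,y,\gamma)$ be the indicator that $|x-y|>R$ or that $\gamma$ has more than $M/\|a^+\|$ points within distance $R$ of $x$. Then
\[
E^+(x,(\xi\setminus x)\cup\gamma)\le M+E^+(x,\xi\setminus x)+\sum_{y\in\gamma}a^+(x-y)\chi(x,y,\gamma).
\]
The first two terms produce a stop. By \eqref{mecke}, the last term produces
\[
\int a^+(x-y)\,\Phi_s\bigl(\xi\setminus x\cup y,\ \chi(x,y,\cdot\cup y)\,(Q^\xi_{t-s}F)(\cdot\cup y)\bigr)dy,
\]
which is a jump. Now iterate. Each iteration removes one birth from the history, so the procedure terminates if we keep only histories with at most $j$ births. Letting $j\to\infty$ proves the lemma.
\end{proof}

\subsection{The Environment Lemma}

Given $\kappa\in(0,1]$ and an integrable function $v$ with
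\begin{equation}\label{v}
v(x)\ge e^{-|x|},\qquad v(x)\le e^{|x-y|}v(y),
\end{equation}
we attach to $\mathsf f$ the weight
\[
u_s(x)=\min\Bigl\{1,\ \sum_\sigma e^{-\kappa\operatorname{dist}(s,[s_\sigma,s'_\sigma])}\,v(x-x_\sigma)\Bigr\},\qquad s\in\R .
\]
It equals $1$ on the spine, and
\begin{equation}\label{ureg}
u_s(x)\le e^{|x-y|+\kappa|s-s'|}u_{s'}(y).
\end{equation}
Write $u_s(\zeta)=\sum_{z\in\zeta}u_s(z)$ and $T_\gamma=\int_0^tu_s(\gamma_s)ds$. Let $N^+_\gamma$ be the total weight of all entries into $\gamma$, each weighted at its time of entry. The entries are the initial particles, the births and the parents released by the spine.

\begin{lemma}[Environment Lemma]\label{env}
There exist $\theta,\kappa\in(0,1]$ and an integrable $v$ satisfying \eqref{v}, depending only on $a^\pm$ and $m$, such that for all $t$, $\mathsf f$ and $\gamma_0$,
\[
\EE^{\mathsf f}_{\gamma_0}\exp\Bigl(\theta\bigl(T_\gamma+N^+_\gamma+\cL\bigr)-\tfrac12\cH_\xi\Bigr)\le\exp\bigl(S+u_0(\gamma_0)\bigr).
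\]
\end{lemma}

\subsection{Summing over genealogies}

Partition $\R^d$ into cubes of side $\ell$. Partition $[0,t]$ into \emph{steps} of length $\tau$, counted backwards from $t$. A \emph{cell} is the product of a cube and a step. Let $\cN$ be the number of cells that contain the child and the time of at least one near jump.

\begin{lemma}\label{count}
Let $A\ge1$ and $\theta\in(0,1]$. There exist $R,\ell,A'>0$ and $\tau\in(0,1]$ such that for every $M$ there is $C\ge1$ with the following property. For all $A_0\ge1$ and $0\le t_1\le t$,
\[
\int A^JA_0^{J_1}\exp\Bigl(-A'\cN-\theta\cL-\tfrac12\cE-CA_0t_1|\xi_{t_1}|\Bigr)d\nu_\eta\le C^{|\eta|},
\]
where $J_1$ is the number of jumps in $[0,t_1]$.
\end{lemma}

\begin{proof}
In this proof time is read backwards. Put $\varepsilon=\min\{1,\theta/(4\beta)\}$ and $A_1=(eA/\varepsilon)^2$. Take $\delta\in(0,1)$ with $2A_1(1+\beta)\delta\le\theta/4$. Put $\tau=\delta$, and choose $R$ with $\int_{|x|>R}a^+\le\delta$.

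In case (P), put $\rho=c_0$ and take cubes of diameter at most $r_0$. In case (D), choose $\rho,\ell>0$ so that
\begin{equation}\label{typ}
\int a^+(x-y)\one\{a^-(x'-y)<\rho\}\,dy\le\delta^2\quad\text{for $x,x'$ in the same cube.}
\end{equation}
This is possible because the integral is at most $\|a^+(\cdot+x-x')-a^+\|_{L^1}+\int a^+\one\{a^+<\rho/\vartheta_0\}$. In both cases fix an integer $P\ge1+2/(\delta\rho)$.

\emph{Rare and ordinary jumps.} A spine point is \emph{fresh} if it appeared by a jump in the current step. Let $X_\Delta$ be the set of spine points in the cube $\Delta$ at the beginning of that step. A jump from $x\in\Delta$ to $y$ is \emph{rare} if one of the following holds, and \emph{ordinary} otherwise:
\begin{itemize}
\item[(r1)] $|x-y|>R$;
\item[(r2)] $x$ is fresh;
\item[(r3)] $E^-(x,\xi\setminus x)\ge1/\delta$;
\item[(r4)] (case (D) only) more than $\delta|X_\Delta|$ points $x'\in X_\Delta$ have $a^-(x'-y)<\rho$;
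\item[(r5)] (case (D) only) $P$ parents of ordinary jumps made from $\Delta$ in this step are still in the spine.
\end{itemize}
This recursive classification depends only on the jump and on the moves that precede it. Let $J_r$ and $J_o$ be the numbers of rare and of ordinary jumps. We claim that
\begin{equation}\label{Jbound}
J\le P\cN+2J_r+n .
\end{equation}
In case (P), suppose that a cell has $j$ ordinary jumps. At the first of them the other $j-1$ children are in the cube, since they are not fresh. Hence $\rho(j-1)<1/\delta$ and $j\le P$. In case (D), by (r5) a cell has at most $P$ ordinary jumps plus the number of their parents that leave the spine within the step. Such a parent leaves by a stop or by a jump of type (r2), and there are at most $n$ stops. In both cases $J_o\le P\cN+J_r+n$, which gives \eqref{Jbound}.

\emph{The intensity of rare jumps.} Integrated over time, the intensities of (r1), (r2) and (r3) are at most $\delta\cL$, $\beta\tau J$ and $\beta\delta\cE$. By \eqref{typ} and Markov's inequality, (r4) has intensity at most $\delta$ for each point that is not fresh. This contributes $\delta\cL$.

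Suppose that (r5) holds, and let $x\in X_\Delta$ be a spine point that does not satisfy (r3). Then $a^-(x-y)<\rho$ for at least $P/2$ of the $P$ parents $y$. Since these parents do not satisfy (r4), there are at most $2\delta|X_\Delta|$ such points $x$. The size of the spine does not increase, so the sum of $\tau|X_\Delta|$ over all cells is at most $\cL+n$. Thus (r5) contributes at most a further $2\delta\beta(\cL+n)$. Altogether, the integrated intensity of rare jumps is at most $2(1+\beta)\delta(\cL+\cE+J+n)$.

\emph{Change of intensities.} By Assumption \ref{ass}, the integrated intensity of stops is at most $\cE/\vartheta+(M+b/\vartheta)\cL$. Choose $\varepsilon'\in(0,1]$ so that $\varepsilon'$ times this quantity is at most $\theta(\cE+\cL)/4$. Multiply the intensities of ordinary jumps, rare jumps and stops by $\varepsilon$, $A_1$ and $\varepsilon'$, respectively. Multiply those of jumps in $[0,t_1]$ by $A_0$ in addition. The new total integrated intensity $\mathcal I$ satisfies
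\[
\mathcal I\le\theta\cL+\tfrac12\cE+J+n+A_0A_1\beta t_1|\xi_{t_1}| .
\]
The new intensities define a jump process, whose paths with finitely many moves have total probability at most $1$. Hence
\[
\int\varepsilon^{J_o}A_1^{J_r}A_0^{J_1}(\varepsilon')^{n}e^{-\mathcal I}\,d\nu_\eta\le1 .
\]
By \eqref{Jbound}, $(eA)^J=\varepsilon^JA_1^{J/2}\le\varepsilon^{J_o}A_1^{J_r}A_1^{P\cN+n}$. The lemma follows with $A'=P\log A_1$ and $C=A_1\max\{e/\varepsilon',\beta\}$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Take $\theta,\kappa,v$ from Lemma \ref{env} and put $A=e^{1+2\langle v\rangle}$. Take $R,\ell,\tau,A'$ from Lemma \ref{count}, applied with $A$ and $\theta/2$.

On $\mathcal D$, each of the $\cN$ cells has more than $M/\|a^+\|$ environment particles within distance $R$ of the child of one of its jumps, at the time of that jump. By \eqref{ureg}, such a particle has weight at least $e^{-R-2}$ during this step and the chronologically preceding one. If it entered $\gamma$ during these two steps, it contributes at least $e^{-R-2}$ to $N^+_\gamma$. Otherwise it lived through the preceding step, and there it contributes at least $\tau e^{-R-2}$ to $T_\gamma$. In each step, a particle is counted for a number of cells bounded in terms of $R$ and $\ell$. Therefore
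\[
M\cN\le K_1(T_\gamma+N^+_\gamma)\quad\text{on }\mathcal D,
\]
with $K_1$ independent of $M$. We fix $M=A'K_1/\theta$, and thereby the constant $C$ of Lemma \ref{count}. All these constants depend only on the model. Since $\cH_\xi\ge\cE$, Lemma \ref{env} gives
\begin{equation}\label{step1}
\EE^{\mathsf f}_{\gamma_0}\bigl[e^{-\cH_\xi}\one_{\mathcal D}\bigr]\le\exp\Bigl(S+u_0(\gamma_0)-A'\cN-\theta\cL-\tfrac12\cE\Bigr).
\end{equation}

By \eqref{kphi} and \eqref{palm} with $\phi=e^{u_0}-1\le2u_0$,
\[
\int\varrho_0(\xi_0\cup\gamma_0)e^{u_0(\gamma_0)}\lambda(d\gamma_0)\le C_0^{|\xi_0|}\exp\Bigl(2\langle v\rangle\sum_\sigma C_0e^{-\kappa s_\sigma}\Bigr).
\]
Put $t_0=\kappa^{-1}\log C_0$ and $t_1=\min\{t,t_0\}$. A segment with $s_\sigma>t_1$ has $C_0e^{-\kappa s_\sigma}\le1$, and there are at most $|\xi_{t_1}|+J_1$ other segments. So the right-hand side is at most $e^{2\langle v\rangle S}A_0^{|\xi_{t_1}|+J_1}$, where $A_0=C_0e^{2\langle v\rangle C_0}$. Combining this with Lemma \ref{rep}, \eqref{step1} and Lemma \ref{count}, we get
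\[
k_t^\Lambda(\eta)\le(AC)^n\sup_{\mathsf f}\exp\Bigl(K_2|\xi_{t_1}|-\tfrac\theta2\cL\Bigr),\qquad K_2=\log A_0+CA_0t_0 .
\]
Now $\cL\ge(t-t_0)|\xi_{t_1}|$ and $|\xi_{t_1}|\le n$. Hence $k^\Lambda_t$ obeys \eqref{bound} with $C_*=AC$, $c=\theta/2$ and $C_1=C_*e^{K_2+ct_0}$, for every $\Lambda$.

It remains to let $\Lambda\uparrow\R^d$. By Dynkin's formula, $k^\Lambda_t$ solves the integrated hierarchy with initial value $k_0(\eta)\one\{\eta\subset\Lambda\}$. These functions are uniformly bounded and uniformly Lipschitz in $t$ in one space $\mathcal K_\alpha$. Along a subsequence they therefore converge weakly$^*$ in each $L^\infty((\R^d)^n)$, for all $t$. Every term of \eqref{hier} is the adjoint of a bounded operator between $L^1$ spaces, so the limit solves the integrated hierarchy with initial value $k_0$. The limit obeys \eqref{bound}, and by Proposition \ref{KKthm} it equals $k_t$. \qed

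\subsection{The proof of Theorem \ref{conv}}\label{SSconv}

Suppose that such an evolution exists, with $k_s(\eta)\le C^{|\eta|}$ on $[0,T]$. Let $\varepsilon>0$, and take $\rho$ and $\eta=X\cup Y$ as in Lemma \ref{twin}. Choose $N$ so large that $t:=1/(\varepsilon\rho N)\le\min\{1,T\}$. For $0\le s\le t$ put
\[
\phi_s(z)=\min\bigl\{1,\ e^{(2\beta+1)(t-s)}\hat a(z,\eta)\bigr\},\qquad p_s=k_s^{-\phi_s}.
\]
Then $0\le p_s\le k_s$. Insert \eqref{hier} into \eqref{kphi} and use \eqref{mecke}. All the series converge absolutely, and we obtain
\begin{align*}
\dot p(\xi)={}&-\Bigl[m|\xi|+E^-(\xi)+\sum_{x\in\xi}(a^+*\phi)(x)\Bigr]p(\xi)+\sum_{x\in\xi}E^+(x,\xi\setminus x)p(\xi\setminus x)\\
&+\sum_{x\in\xi}\int a^+(x-y)(1-\phi(y))\,p(\xi\setminus x\cup y)\,dy\\
&+\iint a^-(y-z)\phi(z)(1-\phi(y))\,p(\xi\cup y\cup z)\,dy\,dz\\
&+\int\Bigl[-\dot\phi+m\phi+(2\phi-1)E^-(\cdot,\xi)-(1-\phi)\,a^+*\phi\Bigr](z)\,p(\xi\cup z)\,dz .
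\end{align*}
For almost every $\eta$, this identity and the bounds on $p$ hold for all $\xi\subset\eta$. Indeed, the exceptional sets come from $k$ and do not depend on $\phi$.

For $\xi\subset\eta$ the last bracket is nonnegative. This is clear where $\phi=1$. Where $\phi<1$, we have $-\dot\phi=(2\beta+1)\phi$, while \eqref{hata} gives $E^-(\cdot,\xi)\le\phi$ and $a^+*\phi\le2\beta\phi$. Consequently, with $\Theta=4N^2\varepsilon\rho+2N(m+\beta)$ and for every $X'\subset X$,
\[
\dot p(Y\cup X')\ge-\Theta\,p(Y\cup X')+N\rho\sum_{x\in X'}p(Y\cup X'\setminus x).
\]
Induction on $|X'|$ gives $p_s(Y\cup X')\ge e^{-\Theta s}(N\rho s)^{|X'|}p_0(Y)$. Moreover, $p_0(Y)=\varkappa^Ne^{-\varkappa\langle\phi_0\rangle}$ and $\langle\phi_0\rangle\le2Ne^{2\beta+1}\langle\hat a\rangle$. At $s=t$ we find
\[
C^{2N}\ge k_t(\eta)\ge p_t(\eta)\ge(c'/\varepsilon)^N
\]
on a set of positive measure, with $c'>0$ independent of $\varepsilon$ and $N$. For small $\varepsilon$ this is a contradiction. \qed

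\section{The Proof of the Environment Lemma}\label{S5}

In this section $\mathsf f$ and $\gamma_0$ are fixed, and time runs forwards. The parameters $M,R,\ell,\tau$ play no role. We bound $T_\gamma$ in terms of $\cL$, and then $\cL$ in terms of $\cH_\xi$. Both steps rest on an estimate for the competition exerted by newborn particles.

Constants $K$ may change from line to line and never depend on $t$, $\mathsf f$ or $\gamma_0$. They are also independent of the auxiliary parameters $\kappa,\delta,\varepsilon,R',\tau'$ until those are fixed. Constants $K'$ may depend on these parameters. We omit the time argument inside time integrals.

\subsection{Weights and exponential inequalities}

Choose a radial function $\chi_0\ge1$ that tends to infinity so slowly that $\tilde a=\chi_0a^+$ is integrable. Put
\[
w=\hat a*e^{-|\cdot|},\qquad v=\mathsf G_{\tilde a+w}*e^{-|\cdot|}.
\]
Then $v$ satisfies \eqref{v}. Since $a^-\ne0$, the function $w$ is positive. It is bounded and integrable, and
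\begin{equation}\label{w}
w(x)\le e^{|x-y|}w(y),\qquad a^+*w\le2\beta w,\qquad(\tilde a+w)*u_s\le Ku_s .
\end{equation}
For the last inequality, bound the convolution both by $\langle\tilde a+w\rangle$ and, using \eqref{green}, by $2\langle\tilde a+w\rangle$ times the sum in the definition of $u_s$. Put
\[
I=\int_\R\langle u_s\rangle\,ds,\qquad W_0=S+u_0(\gamma_0)+\cH_\xi,\qquad W=W_0+I+\cL .
\]
By the definition of $u$,
\begin{equation}\label{I}
I\le\langle v\rangle(\cL+2S/\kappa).
\end{equation}

For almost surely finite random variables, write $X\preceq Y$ if $\EE^{\mathsf f}_{\gamma_0}e^{\theta(X-Y)}\le1$ for some $\theta>0$ independent of $t,\mathsf f,\gamma_0$. By Jensen's inequality the same then holds for all smaller $\theta$. By the Cauchy--Schwarz inequality, such relations can be added, chained and multiplied by positive constants. Terms can be moved from one side to the other.

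Let $\varphi$ be a predictable function of the births and deaths with $0\le\varphi\le K$. Let $\Sigma$ be its sum over the transitions that occur, and let $\widehat\Sigma$ be the compensator of $\Sigma$. Then
\begin{equation}\label{mart}
\Sigma\preceq2\widehat\Sigma,\qquad\widehat\Sigma\preceq2\Sigma .
\end{equation}
This follows from the exponential supermartingales for $\pm\theta\varphi$, since $e^x-1\le2x$ and $1-e^{-x}\ge x/2$ on $[0,1]$.

Fix $\tau'\in(0,1]$. Call a particle of $\gamma$ \emph{adult} if it is an initial particle, a released parent, or at least $\tau'$ old. For $\zeta$ equal to $\xi$, to $\gamma$ or to the set of adults, put
\[
T_\zeta=\int_0^tu(\zeta)\,ds,\qquad\cH_\zeta=\int_0^t\sum_{z\in\zeta}u(z)h(z,\omega)\,ds .
\]
This agrees with the earlier notation, and $T_\xi=\cL$. When $\zeta\subset\gamma$, let $N^+_\zeta$ and $N^-_\zeta$ be the total weights of the entries into $\zeta$ and of the deaths in $\zeta$. By \eqref{ureg} and \eqref{mart},
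\begin{equation}\label{bal}
u_t(\zeta_t)+N_\zeta^-\le N^+_\zeta+\kappa T_\zeta,\qquad\cH_\zeta\preceq2N^-_\zeta,\qquad N^-_\zeta\preceq2\cH_\zeta .
\end{equation}
By \eqref{w}, the weighted birth rate $\sum_{z\in\omega}(a^+*u)(z)$ is at most $Ku(\omega)$. Hence \eqref{mart} and \eqref{bal} give
\begin{equation}\label{flux}
N^+_\gamma+N^-_\gamma+\cH_\gamma\preceq K(T_\gamma+W).
\end{equation}
Finally, put $\psi(x)=[1+w(x,\omega)]^{-1}$. By \eqref{w}, $\psi(x)\le e^{|x-y|}\psi(y)$. For a fixed partition into equal cubes $\Delta$ with centres $x_\Delta$, \eqref{ureg} and \eqref{w} give
\begin{equation}\label{psi}
\int_0^t\sum_\Delta\frac{u(x_\Delta)}{\psi(x_\Delta)}\,ds\le K\int_0^t\bigl(\langle u\rangle+u(\omega)\bigr)ds\le K(T_\gamma+W).
\end{equation}

\subsection{Competition by the offspring}

In this subsection $\zeta$ is either the spine or the set of adults, and
\[
W_\zeta=u_t(\zeta_t)+S+\cH_\xi+\cH_\zeta .
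\]
Note that $W_\xi\le2W_0$.

\begin{lemma}\label{off}
Let $g\ge0$ be bounded with compact support, and let $q\in\{1,2\}$. Let $V\subset\R^d$ be a set with $\inf_Vg*a^+>0$. Put
\[
U=\sum_{y\in\gamma}u(y)\,g(y,\zeta\setminus y)\,\psi(y)^{q-1}.
\]
Then, with $K$ depending on $g$ and $V$,
\[
\int_0^t\sum_{x\in\zeta}u(x)\psi(x)^q\,|\omega\cap(x+V)|\,ds\preceq K\Bigl(W_\zeta+\int_0^tU\,ds\Bigr).
\]
If $q=1$ and $g\le Ka^-$, the integral on the right can be omitted.
\end{lemma}

\begin{proof}
The last assertion holds because in that case $\int U\,ds\le K\cH_\zeta$, by \eqref{ureg} and the symmetry of $a^-$.

For $Z\subset\omega$ define
\[
\psi_Z(y)=\bigl[1+w(y,\omega)+\hat a(y,\omega\setminus Z)\bigr]^{-1},\qquad r_Z(y)=u(y)g(y,\zeta\setminus y)\psi_Z(y)^q .
\]
Since $g\le Kw$, we have $r_Z\le K_0$ for some constant $K_0\ge1$. Consider
\[
F=\max_{Z\subset\omega}\Bigl(\sum_{y\in\gamma}r_Z(y)-4K_0|Z|\Bigr).
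\]
The purpose of the maximum is to limit the effect of a single new particle on $F$, whatever the tail of $a^-$ may be. The sum of $\psi$ over the points of $\omega$ in a unit cube is at most $K$. Therefore, for all $z$,
\begin{equation}\label{sums}
\sum_{y\in\omega}w(y-z)\psi(y)\le K,\qquad\sum_{y\in\omega}u(y)g(y-z)\psi(y)\le Ku(z).
\end{equation}
In particular, $0\le F\le Ku(\zeta)$. From now on $Z$ is a measurably chosen maximizer for the state just before the current time. Then
\begin{equation}\label{Z}
|Z|\le\sum_{y\in\gamma}r_Z(y)\le\sum_{y\in\gamma}\frac{r_Z(y)}{\psi_Z(y)}\le U .
\end{equation}
We now bound all changes of $F$ from below.

\emph{Births.} A particle born at $y'$ adds a new term, which is at least
\[
\varphi(y')=u(y')g(y',\zeta)\bigl[1+(w+\hat a)(y',\omega\cup y')\bigr]^{-q}\le K_0 .
\]
If we keep $Z$, the old terms lose at most
\[
l(y')=q\sum_{y\in\gamma}r_Z(y)\psi_Z(y)(w+\hat a)(y-y').
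\]
If we add $y'$ to $Z$, the loss is at most $K$, by \eqref{sums}. So $F$ increases by at least $\varphi(y')-\min\{K,l(y')\}$. We bound the minimum by $K$ for parents in $Z$ and by $l$ for the other parents. By \eqref{hata}, \eqref{w} and \eqref{Z},
\[
\int E^+(y',\omega)\min\{K,l(y')\}\,dy'\le K\beta|Z|+2q\beta\sum_{y\in\gamma}r_Z(y)\le KU .
\]
By \eqref{mart}, the sum of these losses is $\preceq K\int U\,ds$.

\emph{Deaths.} When $z\in\gamma$ dies, replace $Z$ by $Z\setminus z$. No $\psi_Z(y)$ decreases. By \eqref{sums}, $F$ increases by at least
\[
4K_0\one\{z\in Z\}-r_Z(z)-Ku(z)\one\{z\in\zeta\}.
\]
The last terms add up to $\preceq K\cH_\zeta$. Next, $h(z,\omega)\le m+\hat a(z,\omega\setminus Z)+E^-(z,Z\setminus z)$. By \eqref{Z} and the symmetry of $a^-$,
\[
\sum_{z\in\gamma}r_Z(z)h(z,\omega)\le KU+K_0\sum_{z\in Z}h(z,\omega).
\]
The points of $Z\cap\xi$ contribute at most $\cH_\xi$ to the time integral of the last sum. The points of $Z\cap\gamma$ contribute $\preceq2N_Z$, where $N_Z$ counts the deaths of particles that belong to the current $Z$. Thus, by \eqref{mart},
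\[
\sum_{\rm deaths}r_Z(z)\preceq K\int_0^tU\,ds+2K_0\cH_\xi+4K_0N_Z .
\]
The last term is cancelled by the gains $4K_0\one\{z\in Z\}$.

\emph{Other changes.} Between events, $\dot F\ge-U$ by \eqref{ureg} and \eqref{Z}. A particle becoming adult does not decrease $F$. The genealogy has at most $S$ moves, and each of them decreases $F$ by at most $K$. To see this, add the new spine point to $Z$, and use \eqref{sums} both for it and for a parent that leaves $\zeta$.

Since $F_t-F_0\le Ku_t(\zeta_t)$, these estimates give $\sum_{\rm births}\varphi\preceq K(W_\zeta+\int U\,ds)$. By \eqref{mart}, the same bound holds for the compensator, which is the time integral of
\[
\sum_{x\in\zeta}\sum_{z\in\omega}\int g(y-x)a^+(y-z)\,u(y)\bigl[1+(w+\hat a)(y,\omega\cup y)\bigr]^{-q}dy .
\]
Let $z\in x+V$. The measure $g(y-x)a^+(y-z)dy$ has mass $(g*a^+)(z-x)$, which is bounded below. It has a bounded density and is supported within a bounded distance of $x$. Because $w=\hat a*e^{-|\cdot|}$, the mean of $1+(w+\hat a)(y,\omega\cup y)$ under the normalized measure is at most $K/\psi(x)$. By Jensen's inequality, the integral over $y$ is at least $K^{-1}u(x)\psi(x)^q$. This proves the lemma.
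\end{proof}

\begin{lemma}\label{life}
Let $\delta\in(0,1)$. In case {\rm (D)}, for both choices of $\zeta$,
\begin{equation}\label{lifeD}
T_\zeta\preceq K\delta(T_\gamma+W)+K\delta^{-1}W_\zeta .
\end{equation}
In case {\rm (P)},
\begin{equation}\label{lifeP}
\cL\preceq K\delta(T_\gamma+W)+K\delta^{-2}W_0 .
\end{equation}
\end{lemma}

\begin{proof}
In case (D), let $g$ be the restriction of $a^-$ to a ball so large that $(g*a^+)(0)>0$. The function $g*a^+$ is continuous, so $V$ can be a small ball about the origin. Take cubes with $\Delta-\Delta\subset V$, and put $n_\Delta=|\zeta\cap\Delta|$. Lemma \ref{off} with $q=1$ gives
\[
\int_0^t\sum_\Delta u(x_\Delta)\psi(x_\Delta)n_\Delta^2\,ds\preceq KW_\zeta .
\]
Now \eqref{lifeD} follows from \eqref{psi} and the inequality $n_\Delta\le\delta^{-1}\psi(x_\Delta)n_\Delta^2+\delta/\psi(x_\Delta)$.

In case (P) the children of a particle need not compete with it, so we use two generations. Take $\zeta=\xi$ and a ball $V$ of diameter $r_0$ with $\int_Va^+>0$. For $g=\one\{|x|\le r_0\}$ we have $g\le a^-/c_0$, and $g*a^+\ge\int_Va^+$ on $V$. Lemma \ref{off} with $q=1$ gives
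\begin{equation}\label{gen1}
\int_0^t\sum_{x\in\xi}\psi(x)\,|\omega\cap(x+V)|\,ds\preceq KW_0 .
\end{equation}
Apply the lemma again, with $q=2$, $g=\one_V$ and the set $\{0\}$ in place of $V$. The corresponding $\int U\,ds$ is at most $K$ times the left-hand side of \eqref{gen1}. Hence
\[
\int_0^t\sum_{x\in\xi}\psi(x)^2ds\preceq KW_0 .
\]
Take cubes of diameter $r_0$. A spine point that shares its cube with another spine point has $h(x,\omega)\ge c_0$, so such points contribute at most $\cH_\xi/c_0$ to $\cL$. For the remaining points use $1\le\delta^{-2}\psi(x)^2+\delta/\psi(x)$ and \eqref{psi}. This gives \eqref{lifeP}.
\end{proof}

\subsection{The mass of the environment}

\begin{lemma}\label{mass}
One can choose $\kappa\in(0,1]$, depending only on the model, so that $T_\gamma\preceq K'W$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$. In case (P) put $\kappa=1$. In a cube of diameter $r_0$ that contains $j$ particles of $\gamma$, each of them has $h\ge c_0(j-1)$. Since $j\le\varepsilon j(j-1)+1+1/\varepsilon$, we get $T_\gamma\le K\varepsilon\cH_\gamma+K'I$. For small $\varepsilon$ the claim follows from \eqref{flux}.

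In case (D), put $\kappa=\varepsilon$ and let $\zeta$ be the set of adults. We show that few particles reach adulthood. More precisely, for a suitable $\tau'\le\varepsilon$,
\begin{equation}\label{mat}
N^+_\zeta\preceq K\varepsilon T_\gamma+K'W .
\end{equation}
The initial particles and the released parents contribute at most $W_0$ to $N^+_\zeta$. Choose $R'$ so that $a^+(x)\le\varepsilon\tilde a(x)$ for $|x|>R'$. We divide the newborn particles that reach age $\tau'$ into three classes. Until that age, the weight of a particle changes by a factor of at most $e$.

The first class consists of those born at a distance greater than $R'$ from their parent. By \eqref{w} and \eqref{mart}, their total weight is $\preceq K\varepsilon(T_\gamma+\cL)$.

The second class consists of those for which the integral of $h$ up to age $\tau'$ is at least $1/\varepsilon$. Their total weight is at most $e\varepsilon\cH_\gamma$, which is $\preceq K\varepsilon(T_\gamma+W)$ by \eqref{flux}.

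The third class contains the rest. Put $a_1=a^+\one\{|x|\le R'\}$. We generate the births within distance $R'$ of the parent by a unit Poisson process $\Pi$ on $\R^d\times[0,\infty)\times[0,\infty)$. A point $(y,s,p)$ of $\Pi$ produces a birth at $y$ at time $s$ if $p\le a_1(y,\omega_{s-})$. Consider the boxes $\mathsf c=Q\times[i\tau',(i+1)\tau')$, where $Q$ runs through a partition into unit cubes. Let $D_{\mathsf c}$ be the number of deaths within distance $R'$ of $Q$ during $[i\tau',(i+2)\tau']\cap[0,t]$.

Suppose that a particle of the third class comes from $(y,s,p)$ with $(y,s)\in\mathsf c$. At some time $s'\in[s,s+\tau']$ it has $h(y,\omega_{s'})\le1/(\varepsilon\tau')$. Every point of $\omega_{s-}$ is either still in $\omega_{s'}$ or has died in between. By (D),
\[
p\le a_1(y,\omega_{s-})\le p_{\mathsf c}:=\frac1{\vartheta_0\varepsilon\tau'}+\|a^+\|D_{\mathsf c}.
\]
The level $p_{\mathsf c}$ depends on the future, so we use a bound that holds for all levels at once. The number of particles of the third class born in $\mathsf c$ is at most $2\tau'p_{\mathsf c}+X_{\mathsf c}$, where
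\[
X_{\mathsf c}=\sup_{p\ge0}\bigl(\Pi(\mathsf c\times[0,p])-2\tau'p\bigr).
\]
The variables $X_{\mathsf c}$ are independent. The process $\exp(\Pi(\mathsf c\times[0,p])-2\tau'p)$ is a supermartingale in $p$, so $X_{\mathsf c}$ exceeds $x$ with probability at most $e^{-x}$. The numbers $u_{\mathsf c}=\sup_{\mathsf c}u\le1$ are not random. Hence
\[
\sum_{\mathsf c}u_{\mathsf c}X_{\mathsf c}\preceq2\sum_{\mathsf c}u_{\mathsf c}\le KI/\tau'.
\]
By \eqref{ureg}, $\sum_{\mathsf c}u_{\mathsf c}D_{\mathsf c}\le K(R')N^-_\gamma$ with $K(R')\ge1$ independent of $\tau'$. So the third class has total weight $\preceq K'I+K\tau'K(R')N^-_\gamma$. Choosing $\tau'=\varepsilon/K(R')$ and using \eqref{flux}, we obtain \eqref{mat}.

By \eqref{bal} and \eqref{mat}, $W_\zeta\preceq K\varepsilon T_\gamma+K'W$. A particle is non-adult for a time at most $\tau'$, so $T_\gamma\le T_\zeta+e\tau'N^+_\gamma$. Together with \eqref{lifeD} and \eqref{flux}, this gives
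\[
T_\gamma\preceq K(\delta+\varepsilon/\delta)T_\gamma+K'W .
\]
Take $\varepsilon=\delta^2$ with $\delta$ so small that the coefficient of $T_\gamma$ on the right is at most $1/2$, and move that term to the left.
\end{proof}

\subsection{The proof of Lemma \ref{env}}

Fix $\kappa$ as in Lemma \ref{mass}. That lemma, \eqref{flux} and \eqref{I} give
\begin{equation}\label{last}
T_\gamma+N^+_\gamma+W\preceq K(\cL+W_0).
\end{equation}
In both cases (D) and (P), Lemma \ref{life} with $\zeta=\xi$ now yields
\[
\cL\preceq K\delta(\cL+W_0)+K\delta^{-2}W_0
\]
for every $\delta\in(0,1)$. A small $\delta$ gives $\cL\preceq KW_0$. By \eqref{last},
\[
T_\gamma+N^+_\gamma+\cL\preceq K\bigl(S+u_0(\gamma_0)+\cH_\xi\bigr).
\]
By the definition of $\preceq$, this is the assertion of Lemma \ref{env} for any sufficiently small $\theta$ with $\theta K\le1/2$. \qed

\begin{thebibliography}{99}

\bibitem{AS} S. R. Athreya and J. M. Swart, Branching-coalescing particle systems, \emph{Probab. Theory Related Fields} \textbf{131} (2005), 376--414.

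\bibitem{BP} B. Bolker and S. W. Pacala, Using moment equations to understand stochastically driven spatial pattern formation in ecological systems, \emph{Theor. Popul. Biol.} \textbf{52} (1997), 179--197.

\bibitem{Eth} A. M. Etheridge, Survival and extinction in a locally regulated population, \emph{Ann. Appl. Probab.} \textbf{14} (2004), 188--214.

\bibitem{FK} D. Finkelshtein and Yu. Kondratiev, Regulation mechanisms in spatial stochastic development models, arXiv:0809.0758.

\bibitem{FKK} D. Finkelshtein, Yu. Kondratiev and O. Kutoviy, Individual based model with competition in spatial ecology, \emph{SIAM J. Math. Anal.} \textbf{41} (2009), 297--317.

\bibitem{FM} N. Fournier and S. M\'el\'eard, A microscopic probabilistic description of a locally regulated population and macroscopic approximations, \emph{Ann. Appl. Probab.} \textbf{14} (2004), 1880--1919.

\bibitem{HR} S. C. Harris and M. I. Roberts, The many-to-few lemma and multiple spines, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53} (2017), 226--242.

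\bibitem{KK} Yu. Kondratiev and Yu. Kozitsky, The microscopic dynamics of a spatial ecological model, arXiv:1507.07517, whose numbering is used here. Published as: The evolution of states in a spatial population model, \emph{J. Dynam. Differential Equations} \textbf{30} (2018), 135--173.

\bibitem{KK1} Yu. Kondratiev and Yu. Kozitsky, Self-regulation in the Bolker--Pacala model, arXiv:1702.04505.

\bibitem{KK2} Yu. Kondratiev and Yu. Kozitsky, Self-regulation in continuum population models, arXiv:1702.02920.

\bibitem{Koz} Yu. Kozitsky, Infinite populations of migrants as complex systems: self-regulation, arXiv:2003.09313.

\bibitem{LS} T. M. Liggett and F. Spitzer, Ergodic theorems for coupled random walks and other systems with locally interacting components, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{56} (1981), 443--468.

\bibitem{MP} P. Maillard and S. Penington, Branching random walk with non-local competition, arXiv:2209.14653.

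\bibitem{Ru} D. Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.} \textbf{18} (1970), 127--159.

\end{thebibliography}

\end{document}
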